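# Exact Probe-to-Coupling Conversion of Arbitrary Pulses in Λ-Type EIT Media: An Integrable Approach Beyond Solitons

Claude

*Autonomous unpublished manuscript*

## Abstract

Electromagnetically induced transparency (EIT) enables a three-level medium to move photons from a probe pulse to a coupling pulse and to record the exchange in its ground states. For the integrable Maxwell–Bloch (MB) equations of a Λ-type medium, this process is known explicitly for multi-soliton solutions. We determine its outcome for every exponentially localized input, with no assumptions on the shape, strength or spectrum of the pulses. In a sharp-line medium whose most populated level is the probed ground state, we prove that the probe norm decreases to an explicit limit, fixed by the response of a single atom to the input. When all atoms start in that state, the coupling field converges to an output pulse which is determined by a matrix factorization problem and is the same for every inhomogeneous line shape. The consequences include a necessary and sufficient condition for complete conversion, its evaluation for N-solitons of any order, a quadratic bound on the loss caused by perturbing them, and a closed-form efficiency for matched sech pulses of any area.

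## 1 Introduction

In electromagnetically induced transparency (EIT), a coupling field controls the absorption of a probe through quantum interference [1,2]. The effect underlies slow light and optical memory. A probe photon is stored when an atom absorbs it, emits a photon into the coupling beam, and ends up in the second ground state. A basic question is how many photons of a given probe undergo this conversion.

The standard model is the system of Maxwell–Bloch (MB) equations for Λ-type atoms. It is integrable at two-photon resonance if the two transitions have equal coupling constants [3]. Its solitons, and their transfer from one transition to the other, were found by inverse scattering and Bäcklund transformations [4–6]. The inverse scattering transform has been developed for broadened lines [7,8] and nonzero backgrounds [9]. Clader and Eberly observed numerically that other inputs tend to evolve toward solitons [10], and Gutiérrez-Cuevas and Eberly used solitons to write and displace ground-state imprints [11]. Storage of general waveforms is well understood when the probe is weak and the coupling field is prescribed [12].

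Recently, Vaduganathan, Panigrahi and Malomed [13] examined states of up to four solitons. They discussed trapping and partial storage for selected populations and listed conserved norms. Soliton solutions, however, form finite-dimensional families, and a general pulse also contains radiation. For a sharp line the usual treatment of radiation meets an obstacle: already in the two-level reduction, the field generically ceases to be absolutely integrable as soon as it enters the medium [14].

In this work we solve the conversion problem for all exponentially localized inputs. The probe norm that is never converted turns out to be

$$
L=-\frac1{2\pi}\int_{-\infty}^{\infty}\ln\,[1-P(\Delta)]\,d\Delta+2\sum_j \operatorname{Re}z_j . \tag{1}
$$

Here $P(\Delta)$ is the probability that the two input pulses excite one atom of detuning $\Delta$ from the probed ground state. The $z_j$ are the common zeros of the two final ground-state amplitudes of that atom, continued analytically to the right half-plane of $s=i\Delta$.

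The MB equations are set up in section 2, and Eq. (1) is derived in section 3. In section 4 we construct the output pulse for an arbitrary line shape. Solitons and matched pulses are discussed in section 5, robustness is addressed in section 6, and section 7 summarizes the results.

## 2 The MB (Maxwell–Bloch) equations

The probe $q_1$ drives the transition $|1\rangle\leftrightarrow|3\rangle$, and the coupling field $q_2$ drives $|2\rangle\leftrightarrow|3\rangle$. As in Ref. [13], $x$ is the retarded time and $T\ge0$ is the propagation distance. The equations are

$$
\partial_Tq_k=-i\langle\rho_{3k}\rangle,\qquad i\partial_x\rho=[H+\Delta\Pi,\rho],\qquad 
H=\begin{pmatrix}0&0&q_1^*\\0&0&q_2^*\\q_1&q_2&0\end{pmatrix}, \tag{2}
$$

where $\Pi=\operatorname{diag}(0,0,1)$. The brackets denote the average over the one-photon detuning $\Delta$ with respect to a probability measure, the line shape. The *sharp line*, concentrated at $\Delta=0$, gives the system of Ref. [13].

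Before the pulses arrive, the medium has populations $\sigma_k\ge0$ with unit sum:

$$
\rho\to\sigma=\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)\quad\text{as }x\to-\infty .
$$

We regard $q=(q_1,q_2)$ as a row vector. The input $q^{\rm in}=q(\cdot,0)$ is called *localized* if

$$
\int e^{2\epsilon|x|}\,|q^{\rm in}(x)|^2dx<\infty\quad\text{for some }\epsilon>0. \tag{3}
$$

This class contains N-solitons, Gaussian pulses, and all finite-energy pulses of finite duration. It is the only restriction imposed on the input.

The problem has a unique global solution in the space $\mathcal B=L^2(\mathbb R,e^{-2\epsilon x}dx)$. Indeed, fields in $\mathcal B$ are integrable near $x=-\infty$, so the Bloch equation defines $\rho[q]$. Since the atomic evolution is unitary,

$$
\|\rho[q](x)-\rho[p](x)\|\le2\int_{-\infty}^x|q-p|\,dy .
$$

By Young's inequality, integration from $-\infty$ has norm at most $1/\epsilon$ on $\mathcal B$. The field equation is therefore an ordinary differential equation in $\mathcal B$ with a globally Lipschitz right-hand side. We always refer to its solution.

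Equations (2) imply $\partial_T|q_k|^2=\partial_x\langle\rho_{kk}\rangle$. Hence the partial norms $\mathcal N_k(X,T)=\int_{-\infty}^X|q_k|^2dx$ satisfy

$$
\mathcal N_k(X,T)=\mathcal N_k(X,0)+\int_0^T\langle\rho_{kk}(X,t)-\sigma_k\rangle\,dt . \tag{4}
$$

In particular, the full norms $\mathcal N_k(T)=\mathcal N_k(\infty,T)$, which measure the photon numbers, are finite at every $T$. We write $\mathcal N=\mathcal N_1+\mathcal N_2$.

## 3 Deriving the conversion law by means of the Lax pair

### 3.1 Lax-pair operators

We replace the usual spectral parameter $\lambda$ by $s=2i\lambda$ and work in the half-plane $\operatorname{Re}s>0$. Let $e_1,e_2,e_3$ be the standard basis vectors, and let the $3\times2$ matrix $F(x,T;s)$ solve

$$
\partial_xF=UF,\qquad U=-iH-s\Pi,\qquad F\to(e_1,e_2)\ \text{ as }x\to-\infty . \tag{5}
$$

Since $U+U^\dagger\le0$, this evolution is contractive and $\|F\|\le1$. A hat will denote the upper left $2\times2$ block of a matrix.

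Put $\Gamma=\langle\rho/(s-i\Delta)\rangle$ and $\gamma=\langle1/(s-i\Delta)\rangle$. Equations (2) give

$$
\partial_TU=-[\Pi,\langle\rho\rangle],\qquad \partial_x\Gamma=[U,\Gamma]+[\Pi,\langle\rho\rangle].
$$

It follows that $D=\partial_TF+\Gamma F-\gamma F\hat\sigma$ satisfies $\partial_xD=UD$. Also $D\to0$ as $x\to-\infty$, because $\Gamma\to\gamma\sigma$ and $\|\partial_TF\|\le\int_{-\infty}^x|\partial_Tq|\,dy$. Contractivity forces $D=0$, that is,

$$
\partial_TF=-\Gamma F+\gamma F\hat\sigma . \tag{6}
$$

Let $F_3$ be the third row of $F$. The integral form of Eq. (5) is

$$
F_3(x)=-i\int_{-\infty}^xe^{-s(x-y)}q(y)\hat F(y)\,dy,\qquad 
\hat F(x)=I-i\int_{-\infty}^xq^\dagger(y) F_3(y)\,dy . \tag{7}
$$

Young's inequality gives

$$
\iint_{y<x}|q(x)|\,e^{-(x-y)\operatorname{Re}s}\,|q(y)|\,dy\,dx\le \mathcal N/\operatorname{Re}s ,
$$

so the $n$th term of the iteration series for $\hat F$ is bounded by $(\mathcal N/\operatorname{Re}s)^n/n!$. Thus the ground-state scattering matrix

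$$
S(T;s)=\lim_{x\to+\infty}\hat F(x,T;s)
$$

exists, is analytic in $s$, and satisfies $\|S\|\le1$. Further, $F_3\to0$ as $x\to+\infty$, since it is a convolution of square-integrable functions.

Throughout, $s\to+\infty$ means the limit along the real axis. In this limit $se^{-s(x-y)}$ is an approximate identity on $L^2$, and the series yields

$$
S(T;s)=I-\frac1s\int q^\dagger q\,dx+o(1/s). \tag{8}
$$

None of these statements requires the field to be integrable at $x=+\infty$.

### 3.2 The input data and the trace formula

Let $v=(v_1,v_2)^{\rm tr}$ be the first column of $S$. At $T=0$, condition (3) makes the iteration series converge for $\operatorname{Re}s>-\epsilon$. Therefore $F(x,0;s)$ and $S(0;s)$ are analytic across the imaginary axis. By the Riemann–Lebesgue lemma they tend to $(e_1,e_2)$ and $I$, respectively, as $|s|\to\infty$ in $\operatorname{Re}s\ge0$.

At $s=i\Delta$, Eq. (5) is the Schrödinger equation of an atom with detuning $\Delta$. Its probability of excitation from $|1\rangle$ is

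$$
P(\Delta)=1-|v(0;i\Delta)|^2 .
$$

Let $z_j$ be the zeros of the vector $v(0;s)$ in $\operatorname{Re}s>0$, repeated according to their order. There are finitely many of them. This defines all quantities in Eq. (1).

A *Schur function* is an analytic function with $|f|\le1$ in $\operatorname{Re}s>0$. By the canonical factorization theorem [15, Ch. II], a Schur function $f\not\equiv0$ with zeros $\zeta_j$ satisfies

$$
|f(s)|=e^{-c\operatorname{Re}s}\prod_j\left|\frac{s-\zeta_j}{s+\zeta_j^*}\right|\exp\left(-\frac1\pi\int\operatorname{Re}\frac{1}{s-i\Delta}\,d\mu(\Delta)\right).
$$

Here $c\ge0$ and $d\mu=-\ln|f(i\Delta)|\,d\Delta+d\mu_{\rm s}$, with a singular measure $\mu_{\rm s}\ge0$. If $f$ is analytic across the imaginary axis, then $\mu_{\rm s}=0$. Singular measures add under multiplication, so $\mu_{\rm s}=0$ also for both factors whenever such an $f$ is a product of two Schur functions.

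Define $\mathcal E[f]=\lim_{s\to+\infty}(-s\ln|f(s)|)$, which is additive over products. It is infinite if $c>0$. Otherwise it is given by the trace formula

$$
\mathcal E[f]=-\frac1\pi\int\ln|f(i\Delta)|\,d\Delta+2\sum_j\operatorname{Re}\zeta_j+\frac{\mu_{\rm s}(\mathbb R)}\pi . \tag{9}
$$

This follows from dominated convergence when the right-hand side is finite, and from Fatou's lemma when it is not.

Suppose that $\mathcal E[f]<\infty$ and $f(+\infty)=1$. Then $f$ is the product of the factors $(s-\zeta_j)/(s+\zeta_j^*)$ and $\exp[-\pi^{-1}\int d\mu/(s-i\Delta)]$. For $s>0$ these have modulus at most one, and they differ from one by at most $2\operatorname{Re}\zeta_j/s$ and $\mu(\mathbb R)/(\pi s)$, respectively. Adding the differences gives a form of Julia's inequality,

$$
|1-f(s)|\le\mathcal E[f]/s,\qquad s>0. \tag{10}
$$

Consequently, if such functions obey a common bound $\mathcal E\le M$, any locally uniform limit of them obeys it too.

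Finally, Eq. (8) connects $\mathcal E$ with the norms:

$$
\mathcal E[v_1(T)]=\mathcal N_1(T),\qquad \mathcal E[\det S(T)]=\mathcal N(T). \tag{11}
$$

### 3.3 The conserved quantities

For the rest of section 3 the line is sharp, so that $\Gamma=\rho/s$ and $\gamma=1/s$.

We do not assume that $\rho$ has a limit behind the pulses. Since $\rho$ is bounded, there is a sequence $X_n\to\infty$ along which $\rho(X_n,\cdot)$ converges weak-* in $L^\infty(0,\infty)$ to a Hermitian matrix $R(T)$. This matrix inherits the constraints

$$
\operatorname{tr}R=1,\qquad (\min_k\sigma_k)\, I\le R\le(\max_k\sigma_k)\, I . \tag{12}
$$

The matrices $F(X_n,T;s)$ converge boundedly at each $T$, hence in $L^1$ on bounded intervals of $T$. We may therefore pass to the limit in Eq. (4) and in the integrated form of Eq. (6):

$$
\partial_T\mathcal N_k=R_{kk}-\sigma_k,\qquad \partial_TS=\frac1s\,(S\hat\sigma-\hat RS). \tag{13}
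$$

Suppose first that $\sigma_3\le\min(\sigma_1,\sigma_2)$. Equations (12) and (13) give

$$
\det S(T;s)=e^{b/s}\det S(0;s),\qquad b=\int_0^T(R_{33}-\sigma_3)\,dt=\mathcal N(0)-\mathcal N(T)\ge0 .
$$

Thus $|\det S(0;s)|\le e^{-b/s}$ for $s>0$. A nonzero function analytic at $s=0$ can satisfy this only if $b=0$. Hence

$$
\mathcal N(T)=\mathcal N(0)\quad\text{if }\sigma_3\le\min(\sigma_1,\sigma_2). \tag{14}
$$

From now on we assume instead that $\kappa=\sigma_1-\max(\sigma_2,\sigma_3)>0$. By Eqs. (12) and (13), the matrix $K=\sigma_1I-\hat R$ satisfies

$$
K\ge0,\qquad \operatorname{tr}K\ge\kappa,\qquad \partial_Tv=\frac1sKv,\qquad\partial_T\mathcal N_1=-K_{11}. \tag{15}
$$

In particular, $\mathcal N_1(T)$ is nonincreasing and has a limit $\mathcal N_1^\infty$, and $K_{11}$ is integrable over $T>0$.

Define $W(T;s)$ by $\partial_TW=-WK/s$ and $W(0;s)=I$. Then

$$
v(0;s)=W(T;s)\,v(T;s). \tag{16}
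$$

The matrix $W$ is invertible and entire in $1/s$. The identity $\partial_T(WW^\dagger)=-2\operatorname{Re}(1/s)\,WKW^\dagger$ shows that it is contractive for $\operatorname{Re}s>0$ and unitary for imaginary $s\ne0$.

Therefore the zeros $z_j$ of $v$, their orders, and the boundary modulus $|v|^2=1-P$ are all conserved. The function $v_1(T)$ thus vanishes at every $z_j$ to at least the same order, and $|v_1(T;i\Delta)|^2\le1-P(\Delta)$. Equations (9) and (11) now give

$$
\mathcal N_1(T)\ge L\quad\text{for all }T. \tag{17}
$$

### 3.4 The long-distance limit

It remains to show that the medium converts everything that Eq. (17) allows.

Fix $s>0$. Since $\partial_T|v|^2=(2/s)\,v^\dagger Kv\ge0$ and $|v|\le1$, the function $v^\dagger Kv$ is integrable over $T>0$. The triangle inequality for the nonnegative form $K$ gives $K_{22}|v_2|^2\le2v^\dagger Kv+2K_{11}|v_1|^2$. Consequently,

$$
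\kappa|v_2|^2\le(K_{11}+K_{22})|v_2|^2\le2v^\dagger Kv+3K_{11}.
$$

So $|v_2|^2$ is integrable. By Eq. (15), $v_2$ is also Lipschitz in $T$, and therefore $v_2(T;s)\to0$ as $T\to\infty$.

By Montel's theorem, there is a sequence $T_n\to\infty$ along which $v_1\to f$ and $W\to W^\infty$ locally uniformly in $s$. Equation (16) becomes

$$
v(0;s)=f(s)\begin{pmatrix}W^\infty_{11}(s)\\ W^\infty_{21}(s)\end{pmatrix}, \tag{18}
$$

first for $s>0$ and then, by analyticity, in the whole half-plane. The column on the right has length at most one.

Every zero of $f$ is thus among the $z_j$, counting orders, and $|f(i\Delta)|^2\ge1-P(\Delta)$ almost everywhere. Moreover, $f$ has no singular measure, because it is a factor of $v_1(0)$. Equation (9) gives

$$
\mathcal E[f]\le L .
$$

Next, $W=I-s^{-1}\int_0^TK\,dt+O(s^{-2})$, so that $\mathcal E[W_{11}(T)]=\mathcal N_1(0)-\mathcal N_1(T)$. By the remark after Eq. (10),

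$$
\mathcal E[W_{11}^\infty]\le\mathcal N_1(0)-\mathcal N_1^\infty .
$$

Applying $\mathcal E$ to the first component of Eq. (18), we find

$$
\mathcal N_1(0)=\mathcal E[f]+\mathcal E[W_{11}^\infty]\le L+\mathcal N_1(0)-\mathcal N_1^\infty .
$$

Hence $\mathcal N_1^\infty\le L$, which complements Eq. (17).

### 3.5 The final form of the conversion law

Together with Eq. (14), the two bounds prove the following statement.

**Theorem 1.** *Let the line be sharp and $\sigma_1>\max(\sigma_2,\sigma_3)$. For every localized input, the probe norm is nonincreasing, and*

$$
\lim_{T\to\infty}\int|q_1(x,T)|^2dx=L,
$$

*with $L$ given by Eq. (1). If also $\sigma_2\ge\sigma_3$, the total norm is conserved and $\mathcal N_2(T)\to\mathcal N(0)-L$.*

The limit does not depend on the values of the populations within this range. The probe is converted completely if and only if $P\equiv0$ and $v(0;s)$ has no zeros in the half-plane.

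The theorem also settles the other media with $\sigma_3\le\min(\sigma_1,\sigma_2)$. If $\sigma_2>\sigma_1$, one exchanges the two fields. If $\sigma_1=\sigma_2$, both norms are nonincreasing by Eqs. (12) and (13), and their sum is constant, so neither changes. This accounts for the absence of trapping reported in Ref. [13] for the populations $(0.4,0.4,0.2)$.

The relation to earlier work is as follows. The switching of individual solitons is well established [4,7,10], and the propagation of scattering data has been derived for broadened lines [7,8]. Bol'shov *et al.* [4] applied inverse scattering to frequency conversion in this system; we rely on the account of their results in Ref. [10]. The idea of computing exchanged photon numbers from trace formulas comes from the theory of the three-wave interaction [16], where the envelopes are taken to separate after the collision. To our knowledge, Theorem 1 is the first proof of a conversion law for general pulses in a Λ medium. It assumes no separation of pulses, and it admits multiple eigenvalues and spectral singularities.

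## 4 The construction of the output pulse

We now allow any line shape and take $\sigma_1>\sigma_2=\sigma_3$. This includes the usual EIT preparation $\sigma=\operatorname{diag}(1,0,0)$. In this case $\tilde\rho=\rho-\sigma_2I$ is nonnegative, with trace $\kappa=\sigma_1-\sigma_2$.

### 4.1 The convergence of the coupling field

Let $C(X,T)$ be the lower right $2\times2$ block of $\int_0^T\langle\tilde\rho(X,t)\rangle dt$, with rows and columns labeled 2 and 3. It is nonnegative and nondecreasing in $T$. Equations (2) and (4) give

$$
\begin{aligned}
\operatorname{tr}C(X,T)&=\mathcal N_1(X,0)-\mathcal N_1(X,T),\\
\mathcal N_2(X,T)&=\mathcal N_2(X,0)+C_{22}(X,T),\\
q_2(X,T)&=q_2^{\rm in}(X)-iC_{32}(X,T).
\end{aligned} \tag{19}
$$

The trace is bounded, so $C(X,T)$ has a limit $C(X)$ as $T\to\infty$. Hence $q_2$ converges pointwise to $q^{\rm out}=q_2^{\rm in}-iC_{32}$.

We have $|C_{32}(X,T)|\le\mathcal N_1(X,0)$, which decays exponentially as $X\to-\infty$. The convergence therefore holds in $L^2(-\infty,X)$ for each finite $X$. Since $\mathcal N_2(X,T)\le\mathcal N(0)$ is nondecreasing in both arguments, its two limits can be interchanged:

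$$
\int|q^{\rm out}|^2dx=\lim_{T\to\infty}\mathcal N_2(T). \tag{20}
$$

Pointwise convergence and convergence of the norms imply convergence in $L^2(\mathbb R)$.

### 4.2 The factorization problem

Fix $X$, and let $u(s)$ be the first column of $F(X,0;s)$. It depends only on the input up to time $X$. Applying Eq. (11) to the input cut off at $X$ gives $\mathcal E[u_1]=\mathcal N_1(X,0)$.

The vector $u$ never vanishes, since it is the value of a nonzero solution of Eq. (5). It tends to $e_1$ at infinity, so $|u|$ is bounded away from zero in the closed half-plane. Also $|u|=1$ on the imaginary axis. By the maximum principle for bounded analytic functions, any analytic scalar $h$ with $|hu|\le1$ is therefore a Schur function.

Consider the following problem.

> **(F)** Find a $2\times3$ matrix $Y(s)$, analytic with $\|Y\|\le1$ for $\operatorname{Re}s>0$, such that $Yu=0$ and the block $B$ formed by its last two columns satisfies $\det B=u_1$ and $B(+\infty)=I$.

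Let $y,y'$ be the rows of $Y$. The condition $Yu=0$ implies that their bilinear cross product is parallel to $u$:

$$
y\times y'=hu,\qquad\det B=hu_1 . \tag{21}
$$

The scalar $h$ is analytic, and it is a Schur function because $|y\times y'|\le1$.

For a solution of (F) we have $h=1$. On the imaginary axis the product of the singular values of $Y$ then equals $|u|=1$, so $YY^\dagger=I$ almost everywhere there. With $m=(u_2,u_3)^{\rm tr}/u_1$, this reads $B(I+mm^\dagger)B^\dagger=I$. Thus (F) is a $2\times2$ spectral factorization problem.

*Uniqueness.* Let $Y$ and $\tilde Y$ solve (F). By Eq. (21), both have rank two and the same row space at every $s$, and $\tilde Y=QY$ with $\det Q=1$. Each entry of $Q$, multiplied by $u$, is up to sign the cross product of a row of $\tilde Y$ with a row of $Y$. Hence $Q$ is analytic and bounded, and so is $Q^{-1}$. Both are unitary on the axis, so both have norm at most one in the half-plane. Then $Q$ is analytic and everywhere unitary, hence constant. The normalization at $+\infty$ gives $Q=I$.

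*Existence.* Define the $3\times3$ contraction $Z(T;s)$ by

$$
\partial_TZ=-\left\langle\frac{\tilde\rho(X,T)}{s-i\Delta}\right\rangle Z,\qquad Z(0;s)=I .
$$

By Eq. (6), $Zu$ equals $e^{-\kappa\gamma T}$ times the first column of $F(X,T;s)$. It tends to zero as $T\to\infty$, because $\operatorname{Re}\gamma>0$. Let $Y$ be a locally uniform limit of the last two rows of $Z$ along a sequence $T_n\to\infty$. Then $\|Y\|\le1$ and $Yu=0$.

At finite $T$, the lower right block of $Z$ is $I-C(X,T)/s+o(1/s)$. We apply Eq. (10) to its expectation value in a unit vector $\xi$ and pass to the limit:

$$
s\,|\xi^\dagger(I-B(s))\xi|\le\xi^\dagger C(X)\xi,\qquad s>0 . \tag{22}
$$

In particular, $I-B=O(1/s)$. Using Eqs. (21), (22) and (19) in turn, we obtain

$$
\mathcal E[h]+\mathcal E[u_1]=\mathcal E[\det B]=\lim_{s\to+\infty}s\operatorname{Re}\operatorname{tr}(I-B)\le\operatorname{tr}C(X)\le\mathcal E[u_1]. \tag{23}
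$$

Therefore $\mathcal E[h]=0$, and Eq. (10) gives $h\equiv1$. So $Y$ solves (F), and both inequalities in Eq. (23) are equalities.

The second equality means that $\mathcal N_1(X,T)\to0$. The first, combined with Eq. (22) for the two vectors of any orthonormal basis, forces

$$
s\operatorname{Re}\,\xi^\dagger(I-B)\xi\to\xi^\dagger C(X)\xi\quad\text{for every unit vector }\xi .
$$

By Eq. (22), the corresponding imaginary part must then tend to zero. We conclude that $s(I-B)\to C(X)$.

### 4.3 The final form of the output pulse

Problem (F) involves neither the line shape nor the populations. Hence $q^{\rm out}$ is independent of both, and its norm (20) can be evaluated for the sharp line by Theorem 1. This completes the proof of the second result.

**Theorem 2.** *Let $\sigma_1>\sigma_2=\sigma_3$, and let the line shape be any probability measure. For every localized input, as $T\to\infty$, the probe tends to zero in $L^2(-\infty,X)$ for each finite $X$, and the coupling field converges in $L^2(\mathbb R)$ to*

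$$
q^{\rm out}(X)=q_2^{\rm in}(X)+i\lim_{s\to+\infty}s\,B_{32}(X;s), \tag{24}
$$

*where $B$ is given by the unique solution of (F). The output pulse is the same for all line shapes, and*

$$
\int|q^{\rm out}|^2dx=\mathcal N(0)-L .
$$

For a nonzero probe, the fraction of its photons transferred to the coupling field is therefore

$$
\eta=1-L/\mathcal N_1(0). \tag{25}
$$

Doppler broadening and a common detuning of the two fields change neither this fraction nor the final waveform.

## 5 Discussion of the soliton and non-soliton inputs

### 5.1 The N-soliton states

We recall the standard dressing solution for the sharp line [5,6,17]. Choose distinct $s_j=2\beta_j+2i\alpha_j$ with $\beta_j>0$, and nonzero polarizations $(\varepsilon_{1j},\varepsilon_{2j})$, for $j=1,\dots,N$. Set

$$
\phi_j=\left(\varepsilon_{1j}e^{-\sigma_1T/s_j},\ \varepsilon_{2j}e^{-\sigma_2T/s_j},\ e^{-s_jx-\sigma_3T/s_j}\right)^{\rm tr},\qquad M_{jl}=\frac{\phi_j^\dagger\phi_l}{s_j^*+s_l}.
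$$

The dressing matrix and the fields are

$$
G(s)=I-\sum_{j,l}\frac{\phi_j(M^{-1})_{jl}\phi_l^\dagger}{s+s_l^*},\qquad q_k=-i\sum_{j,l}(\phi_j)_3(M^{-1})_{jl}(\phi_l)_k^*, \tag{26}
$$

with $\rho=G(0)\sigma G(0)^\dagger$. The matrix $Ge^{-s\Pi x}$ solves the differential equation in (5). Further, $G$ is unitary on the imaginary axis, $G(s_j)\phi_j=0$, and $\det G=\prod_j(s-s_j)/(s+s_j^*)$.

The explicit expressions for $N\ge2$ in Ref. [13] use a vacuum eigenfunction in every term, and so are sums of one-soliton fields. The off-diagonal elements of $M$, which carry the interaction, are retained in Eq. (26).

Equation (26) is unchanged by rescaling any $\phi_j$. The matrix $M$ is the Gram matrix of the functions $\phi_je^{-s_jt}$ on $t>0$, so it is invertible for all nonzero $\phi_j$. The directions of the $\phi_j$ converge exponentially, to $e_3$ as $x\to-\infty$ and to vectors in the ground-state plane as $x\to+\infty$. Hence the input is localized, $F$ consists of the first two columns of $G$, and $G\to\operatorname{diag}(S,1)$ as $x\to+\infty$.

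It follows that $P\equiv0$, that $\det S$ has only the simple zeros $s_j$, and that the kernel of $S(0;s_j)$ is spanned by $(\varepsilon_{1j},\varepsilon_{2j})^{\rm tr}$. The first column of $S$ thus vanishes at $s_j$ exactly when $\varepsilon_{2j}=0$. Equations (11) and (1) give, for every $N$,

$$
\mathcal N=4\sum_{j=1}^N\beta_j,\qquad L=4\sum_{j:\ \varepsilon_{2j}=0}\beta_j . \tag{27}
$$

The conversion is complete precisely when all $\varepsilon_{2j}\ne0$. If in addition $\sigma_2=\sigma_3$, the limit $T\to\infty$ in Eq. (26) shows that $q^{\rm out}$ is the scalar N-soliton obtained by setting $T=0$ and all $\varepsilon_{1j}=0$.

### 5.2 The matched pulses of arbitrary area

Let $q^{\rm in}=(\sin\theta,\cos\theta)\,q_0(x)$, with $0<\theta<\pi/2$ and any localized envelope $q_0$. The dark state $\cos\theta|1\rangle-\sin\theta|2\rangle$ does not interact with this input. The component of $v(0;s)$ along it equals $\cos\theta$ for all $s$, so there are no zeros $z_j$.

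The bright state and $|3\rangle$ form a two-level atom driven by $q_0$. If $P_0(\Delta)$ is its excitation probability, then $P=P_0\sin^2\theta$ and

$$
L=-\frac1{2\pi}\int\ln\left[1-P_0(\Delta)\sin^2\theta\right]d\Delta . \tag{28}
$$

For $q_0=(\mathcal A/2\pi\tau)\operatorname{sech}(x/\tau)$, with area $\mathcal A=2\int q_0\,dx$, the Rosen–Zener formula [18] gives

$$
P_0=\sin^2(\mathcal A/2)\operatorname{sech}^2(\pi\Delta\tau/2).
$$

The required integral is

$$
-\int_{-\infty}^\infty\ln(1-\sin^2\varphi\,\operatorname{sech}^2t)\,dt=2\varphi^2,\qquad0\le\varphi\le\pi/2 .
$$

Indeed, both sides vanish at $\varphi=0$, and the derivative of the left side is $\int\sin2\varphi\,(\cosh r+\cos2\varphi)^{-1}dr=4\varphi$. The endpoint follows by monotone convergence.

Thus $L=2\varphi^2/(\pi^2\tau)$, where $\sin\varphi=\sin\theta\,|\sin(\mathcal A/2)|$. Since $\mathcal N_1(0)=\mathcal A^2\sin^2\theta/(2\pi^2\tau)$, the efficiency is

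$$
\eta=1-\left[\frac{\arcsin\big(\sin\theta\,|\sin(\mathcal A/2)|\big)}{(\mathcal A/2)\sin\theta}\right]^2 . \tag{29}
$$

Some values are listed in Table 1.

**Table 1.** Exact conversion efficiency (29) for matched sech pulses.

| Total area $\mathcal A$ | Weak probe, $\theta\to0$ | Equal pulses, $\theta=\pi/4$ | Weak coupling pulse, $\theta\to\pi/2$ |
|---|---|---|---|
| $\pi/2$ | $1-8/\pi^2$ | $1/9$ | $0$ |
| $\pi$ | $1-4/\pi^2$ | $1/2$ | $0$ |
| $3\pi/2$ | $1-8/(9\pi^2)$ | $73/81$ | $8/9$ |
| $2\pi$ | $1$ | $1$ | $1$ |
| $3\pi$ | $1-4/(9\pi^2)$ | $17/18$ | $8/9$ |

Only the row $\mathcal A=2\pi$ corresponds to a pure soliton. A sech pulse with $\mathcal A<\pi$ contains no soliton, yet a finite part of its probe is converted. The last column shows that for $\mathcal A>\pi$ an arbitrarily weak coupling pulse converts a finite fraction of the probe, although nothing is converted when that pulse is absent.

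## 6 Robustness of the multi-soliton conversion

### 6.1 The analytical bound for perturbed inputs

Let $q^{\rm sol}$ be an N-soliton input with all $\varepsilon_{2j}\ne0$. The series for $S(0;s)$ in section 3.1 is defined for every $q\in L^2$. It converges uniformly on bounded sets, locally uniformly in $s$, even when $q$ and $q^\dagger$ are treated as independent. Thus $S$ is a smooth function of $q\in L^2$. The bound $\|S\|\le1$ extends by density, and Eqs. (8) and (11) remain valid.

By the implicit function theorem, the simple zeros of $\det S$ continue to smooth functions $s_j(q)$ near $q^{\rm sol}$. By continuity, $v(0;s_j(q))\ne0$ there. Following the variational view of multi-solitons used in Ref. [19], consider

$$
\mathcal R(q)=\|q\|_{L^2}^2-2\sum_{j=1}^N\operatorname{Re}s_j(q).
$$

Equations (9) and (11) show that $\mathcal R\ge0$, and Eq. (27) gives $\mathcal R(q^{\rm sol})=0$. This smooth function has a minimum at $q^{\rm sol}$, so $\mathcal R(q)=O(\|q-q^{\rm sol}\|_{L^2}^2)$.

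For a localized $q$, each $z_j$ is a zero of $\det S$, of at least the same order, and is different from all the $s_l(q)$. On the imaginary axis, $|\det S|^2\le|v|^2=1-P$. Applying Eq. (9) to $\det S$ therefore gives $L\le\mathcal R$. This proves the following bound.

**Corollary.** *For each N-soliton input with distinct $s_j$ and all $\varepsilon_{2j}\ne0$, there are constants $c_0,\delta_0>0$ such that every localized input with $\|q^{\rm in}-q^{\rm sol}\|_{L^2}\le\delta_0$ satisfies*

$$
L\le c_0\,\|q^{\rm in}-q^{\rm sol}\|_{L^2}^2 .
$$

An error of first order in the pulse shapes thus causes a loss of at most second order.

### 6.2 Experimental observability and limitations

The function $P(\Delta)$ can be measured in an optically thin sample by scanning the common detuning of the two pulses. When there are no zeros $z_j$, as for matched pulses, this measurement alone predicts the conversion in a thick sample. In the setting of Theorem 2 the coupling norm grows monotonically with distance, so Eq. (25) is also the sharp upper bound on the efficiency over all finite lengths.

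The results assume two-photon resonance, equal coupling constants, and no homogeneous relaxation. They give no rate of convergence in $T$. For broadened lines they are restricted to $\sigma_2=\sigma_3$.

## 7 Conclusion

We have extended the exact description of probe-to-coupling conversion in the Λ-type MB system from multi-solitons to all exponentially localized pulses. The unconverted norm is given by Eq. (1), in terms of the response of one atom to the input. For the EIT preparation, the output pulse is given by Eq. (24) and does not depend on the line shape. The same law identifies the N-solitons that are converted completely, shows that their conversion is robust, and gives the efficiency of matched sech pulses in closed form.

Natural next problems are the rate of approach to the limit, the retrieval of the stored coherence by an arbitrary pulse, and the corrections due to relaxation and unequal oscillator strengths.
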